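\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,algorithm,algpseudocode}

\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\clr}{\mathbin{\mathsf{clr}}}
\newcommand{\pop}{\mathop{\mathsf{pop}}\nolimits}
\newcommand{\low}{\mathop{\mathsf{low}}\nolimits}
\newcommand{\tow}{\mathop{\mathrm{tow}}\nolimits}
\newcommand{\FULL}{\textit{FULL}}
\newcommand{\CARRY}{\textit{CARRY}}
\newcommand{\EXACT}{\textit{EXACT}}
\newcommand{\RAND}{\textit{RAND}}
\newcommand{\cl}[1]{\text{\upshape #1}}
\newcommand{\ram}[1]{\text{\upshape #1-RAM}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}[thm]
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{Separating P, RP and BPP on a single RAM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brand (2013) proved that random integers add power to a unit-cost Random Access
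Machine (RAM) with addition, shifts and Boolean operations. That machine,
however, already decides all of PSPACE in deterministic polynomial time, and its
classes RP and BPP coincide. Can randomness provably help a machine that is
deterministically no stronger than a Turing machine? Can one-sided and two-sided
error be told apart?

We answer both questions with one machine. Its instructions are addition,
subtraction, the bitwise Boolean operations, $x\mapsto 2^x$ and population
count. In polynomial time it recognises exactly P when run deterministically.
It recognises exactly EXPSPACE when it may draw random integers and has zero or
one-sided error, and also when it may guess integers nondeterministically. With
two-sided error, it recognises exactly the languages decidable in time bounded
by a tower of twos of polynomial height.

On this machine, therefore,
$\cl{P}\subsetneq\cl{RP}=\cl{NP}\subsetneq\cl{BPP}$ holds unconditionally. In
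particular, random choice is stronger than nondeterministic choice.
\end{abstract}

\section{Introduction}

For Turing machines (TMs), randomness is widely believed to add nothing to
polynomial time. Indeed, $\cl{P}=\cl{RP}=\cl{BPP}$ follows from plausible circuit
lower bounds \cite{IW}. One way to learn how much of this belief depends on the
machine is to put the same questions to the unit-cost Random Access Machine
(RAM), whose registers hold arbitrary nonnegative integers.

Simon \cite{Simon} proposed that such a machine should draw whole integers at
random, by an instruction $\RAND(y)$ that returns a uniform element of $[0,y)$.
Brand \cite{Brand} determined what this does for RAMs with addition, left shift
and Boolean operations. With either one-sided or two-sided error, their
polynomial time is the class PEL of tower-time languages, defined below. In the
absence of division, their deterministic polynomial time is PSPACE
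\cite{SS,BrandALN}. Hence $\cl{P}\ne\cl{RP}$ on these machines.

This leaves two questions. First, like the earlier machines of
\cite{HS,PS}, Brand's machines solve PSPACE-complete problems in polynomial time
before any randomness is used. The separation might therefore be peculiar to
models whose ``P'' is already far from the usual one. Second, on those machines
RP, BPP and nondeterministic guessing of integers all give PEL, so the result
says nothing about how these modes differ.

We exhibit a RAM whose deterministic polynomial time is exactly P, and on which
P, RP and BPP are three different classes, each of which we identify. Outside
relativised settings, we know of no earlier general-purpose model with either
property: a provable gain from randomness over a deterministic class equal to P,
or a provable gain of bounded error over nondeterminism. (For two-way finite
automata, a gain of the second kind is due to Freivalds \cite{Freivalds}.)

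Our RAM has direct and indirect addressing, the constants $0$ and $1$, and
conditional jumps on equality. Its input is one integer, of bit-length $n$. Each
of the operations
\[
x+y,\qquad x\monus y=\max(x-y,0),\qquad x\land y,\qquad x\lor y,\qquad x\oplus y,
\qquad 2^x,\qquad \pop(x)
\]
takes one step. Here $\land,\lor,\oplus$ are bitwise, and $\pop(x)$, the
\emph{population count}, is the number of ones in the binary representation of
$x$. There is no multiplication, no division and no shift instruction. The
instruction $\RAND(y)$ also takes one step, with $\RAND(0)=0$.

\begin{defi}
Consider programs all of whose runs halt within polynomially many steps.
$\ram{P}$ is the class of languages decided by such programs without $\RAND$.
With $\RAND$, a language is in
\begin{itemize}
\item $\ram{NP}$ if some run accepts each member and no run accepts a non-member;
\item $\ram{RP}$ if, in addition, members are accepted with probability at least
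$1/2$;
\item $\ram{ZPP}$ if both it and its complement are in $\ram{RP}$;
\item $\ram{BPP}$ if every input is classified correctly with probability at
least $2/3$.
\end{itemize}
\end{defi}

\begin{defi}[PEL \cite{Brand}]
Let $\tow(0)=1$ and $\tow(h+1)=2^{\tow(h)}$. PEL consists of the languages that a
TM decides in time (equivalently, in space) $\tow(p(n))$, for some polynomial
$p$.
\end{defi}

Class names without the suffix ``RAM'' always refer to TMs. Our result is the
following.

\begin{thm}\label{T:main}
\begin{align*}
\ram{P}&=\cl{P},\\
\ram{ZPP}=\ram{RP}=\ram{NP}&=\cl{EXPSPACE},\\
\ram{BPP}&=\cl{PEL}.
\end{align*}
\end{thm}

The space hierarchy theorem \cite{SHL} gives
$\cl{P}\subsetneq\cl{EXPSPACE}\subsetneq\cl{PEL}$, and so we obtain

\begin{cor}\label{C:sep}
$\ram{P}\subsetneq\ram{RP}=\ram{NP}\subsetneq\ram{BPP}$.
\end{cor}

The reason for the three levels is as follows. Without randomness, the machine
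can build enormous numbers, but their binary representations have few runs, and a
TM can keep track of them. With randomness, it can make a bit string of density
$1/b$ and count the ones among the first $k$ bits. The count is close to $k/b$,
so the machine can divide, and each divisor gives access to an exponentially
larger one. With one-sided error the quotients must also be checked. We can do
this as long as the length of the divisor only doubles at each stage, and the
upper bound for $\ram{NP}$ shows that no method of checking reaches beyond
EXPSPACE.

Several ingredients have antecedents. Representing a number by the density of a
random bit string is the idea of stochastic computing \cite{Gaines}. Searching a
long random integer for a computation tableau, with carries used to test all
candidates at once, is Brand's method \cite{Brand}. The deterministic simulation
follows the idea of the power circuits of Myasnikov, Ushakov and Won \cite{MUW},
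which handle $+$, $-$ and $2^x$ in polynomial time. The upper bound for
$\ram{NP}$ uses automata with counters, in the manner of Klaedtke and Rue\ss\
\cite{KR}. The closest results to it that we know are those of Starchak
\cite{Starchak}, in which population counts can be compared with one another, and
of Draghici, Haase and Manea \cite{DHM}, who treat $+$, $2^x$ and regular
predicates in EXPSPACE. In our setting a population count is itself an integer,
whose bits can be inspected and counted again.

Section~\ref{S:prelim} sets up notation. Sections~\ref{S:P} to~\ref{S:NP} then
prove the following four lemmas, in order.

\begin{lem}\label{L:P}
$\ram{P}=\cl{P}$.
\end{lem}

\begin{lem}\label{L:BPP}
$\ram{BPP}=\cl{PEL}$.
\end{lem}

\begin{lem}\label{L:RP}
$\cl{EXPSPACE}\subseteq\ram{RP}$.
\end{lem}

\begin{lem}\label{L:NP}
$\ram{NP}\subseteq\cl{EXPSPACE}$.
\end{lem}

Since $\ram{RP}\subseteq\ram{NP}$ and EXPSPACE is closed under complement, these
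imply Theorem~\ref{T:main}. Section~\ref{S:more} gives two further consequences
of the proofs, and Section~\ref{S:concl} concludes.

\section{Preliminaries}\label{S:prelim}

\subsection{Derived operations}

Bit positions are numbered from $0$, the least significant, and logarithms are
binary. Order comparisons are available through $\monus$. Each of the following
takes $O(1)$ steps:
\begin{align*}
x\clr y&=x\oplus(x\land y) &&\text{(the ones of $x$ that are not in $y$)},\\
\low(x)&=\pop((x\monus1)\clr x) &&\text{(the position of the lowest one of $x>0$)},\\
\langle a,b\rangle&=2^{b+1}\monus2^{a+1} &&\text{(ones at the positions in $(a,b]$)}.
\end{align*}
Multiplication by a constant is repeated addition. Using powers of two as masks,
the RAM can read its input bit by bit, so it can simulate a TM with polynomial
overhead. We write $x\div b$ for $\lfloor x/b\rfloor$. This is notation, not an
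instruction.

\subsection{Rulers}

\begin{defi}[Ruler]
A \emph{ruler of period $w$} is a number $H$ whose ones lie at positions
$t_0<t_1<\dots<t_m$, with $t_i-t_{i-1}=w$ for all $i$. These positions are its
\emph{marks}, and $t_m-t_0$ is its \emph{span}. For $1\le i\le m$, \emph{block
$i$} is the set of positions $(t_{i-1},t_i]$.
\end{defi}

Throughout, $U$ is a number of the form $2^\ell-1$, held in a register, that is
at least as large as every ruler in use. Define
\begin{align*}
\FULL(u,H)&=((u\clr H)+2H)\land u\land H,\\
\CARRY(g,p,H)&=(Y+g)\oplus Y\oplus g,\qquad\text{where } Y=(U\clr H)\lor g\lor p.
\end{align*}
Both take $O(1)$ steps and do not require the value of $w$.

\begin{lem}\label{L:blocks}
Let $H$ be a ruler.
\begin{enumerate}
\item[(a)] The ones of $\FULL(u,H)$ are at those marks $t_i$, $i\ge1$, for which
$u$ is all ones on block $i$.
\item[(b)] Suppose that $g$ and $p$ have ones only at marks, and $g\land p=0$.
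Let $g_i,p_i$ be their bits at $t_i$, and put $r_{-1}=0$ and
$r_i=g_i+p_ir_{i-1}$. Then, for $0\le i<m$, every bit of $\CARRY(g,p,H)$ in block
$i+1$ equals $r_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The number $u\clr H$ has a zero at the top of each block, and adding $2H$ adds
one at the bottom of each block. No carry leaves a block, and the top bit becomes
one exactly when all the lower bits of the block were ones. The bit at $t_0$
stays zero.

(b) Each bit of $\CARRY(g,p,H)$ is the carry into that position in the sum $Y+g$.
Positions that are not marks pass a carry on unchanged. The mark $t_i$ generates
a carry if $g_i=1$, passes it on if $p_i=1$, and stops it otherwise. So the carry
out of $t_i$ is $r_i$, and it enters every position of the next block.
\end{proof}

\section{$\ram{P}=\cl{P}$}\label{S:P}

\begin{proof}[Proof of Lemma~\ref{L:P}]
We simulate $t$ steps of a deterministic program in time polynomial in $n+t$.

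Call a position $i$ a \emph{change} of $x$ if bits $i$ and $i-1$ of $x$ differ,
where bit $-1$ is zero. The \emph{anchors} are $0$ and the arguments of all
instructions $2^x$ executed so far. A number has \emph{offset at most $d$} if each
of its changes is of the form $a+i$, with $a$ an anchor and $0\le i\le d$. Fix a
parameter $\delta$, and let
\[
\Pi=\{a+i: a\text{ an anchor},\ 0\le i\le\delta\},\qquad |\Pi|\le(t+1)(\delta+1).
\]

We first bound the offsets of all values computed. The input has offset at most
$n$, and the result of $2^x$ has offset at most $1$. Boolean operations create no
new changes. On an interval where two operands have constant bits, the carry or
borrow is constant from the second position on. Hence $+$ and $\monus$ raise the
largest offset by at most one.

If $x$ has changes $i_1<\dots<i_{2r}$, all in $\Pi$, then
\[
\pop(x)=(i_2+i_4+\dots+i_{2r})-(i_1+i_3+\dots+i_{2r-1}).
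\]
Each $i_j$ is the sum of an anchor, which is an earlier value, and a number at
most $\delta$, which has offset at most $\log\delta+1$. Evaluate the two sums by
balanced trees of additions. This raises the largest offset by
$O(\log(t\delta))$. Thus all offsets are $n+O(t\log(t\delta))$. Taking $\delta$
to be a sufficiently large constant times $(n+t)^2$ keeps them below $\delta-3$.

The TM names points of $\Pi$ by pairs (anchor, $i$). It maintains a table that
gives, for each two anchors, their difference if its absolute value is at most
$\delta+1$, and otherwise its sign. With this table it can sort $\Pi$ and identify
repeated points. It stores each register value, each address in use and each
anchor as the list of its bits at the points of $\Pi$. The bit at any other
position equals the bit at the nearest point of $\Pi$ below it.

Boolean operations and equality tests act pointwise on these lists. Addition and
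subtraction take one scan, because the offset bound ensures that the carry has
settled before each gap in $\Pi$. Population count reduces to polynomially many
of these operations, as above. When $x$ becomes an anchor, the TM computes
$x\monus a$ and $a\monus x$ for each old anchor $a$, and compares them with
$0,1,\dots,\delta+1$. This updates the table. It then extends its lists to the new
points and writes down $2^x$, which has a single one, at the point $x$.

Each step takes polynomial time, so $\ram{P}\subseteq\cl{P}$. The converse was
noted in Section~\ref{S:prelim}.
\end{proof}

\section{$\ram{BPP}=\cl{PEL}$}\label{S:BPP}

The main task is to simulate a TM that uses tower-sized space. We show that a
ruler lets the machine divide much shorter numbers (Section~\ref{SS:div}), that
two divisions produce a ruler of exponentially larger period
(Section~\ref{SS:round}), and that such rulers suffice to find a tableau
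(Section~\ref{SS:tab}).

\subsection{Dividing by counting}\label{SS:div}

\begin{lem}\label{L:sample}
Let $H$ be a ruler of period $w$ and span at least $k$. Put $B=4^w$, and let $b$
be $B$ or $B-1$. From $H$ and $k$, the RAM can produce in $O(1)$ steps a random
integer $N$ with
\[
|\mathbb{E}N-k/b|\le w,\qquad \operatorname{Var}N\le kw.
\]
\end{lem}

\begin{proof}
Draw $u_1$ and $u_2$ independently by $\RAND(U+1)$. Put
$g=\FULL(u_1\land u_2,H)$. Put $p=0$ if $b=B$, and $p=\FULL(u_2\clr u_1,H)$ if
$b=B-1$. Then $g\land p=0$. With $t_0=\low(H)$, return
\[
N=\pop\bigl(\CARRY(g,p,H)\land\langle t_0,t_0+k\rangle\bigr).
\]
By Lemma~\ref{L:blocks}, $N=\sum_{i\ge0}\alpha_ir_i$, where $\alpha_i$ is the
number of positions of block $i+1$ in $(t_0,t_0+k]$. Here $0\le\alpha_i\le w$ and
$\sum_i\alpha_i=k$.

We have $r_0=0$. The pairs $(g_i,p_i)$ for $i\ge1$ are independent, with
$\Pr[g_i=1]=1/B$. If $b=B$, then $\mathbb{E}r_i=1/B$ for $i\ge1$. If $b=B-1$, then
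also $\Pr[p_i=1]=1/B$, and
\[
\mathbb{E}r_i=B^{-1}+\dots+B^{-i}=\frac{1-B^{-i}}{B-1}.
\]
In both cases $\sum_i|\mathbb{E}r_i-1/b|\le1$, which gives the first bound.

For $i<j$ we have $r_j=r'+r_i\,p_{i+1}\cdots p_j$, where $r'$ depends only on
blocks $i+1,\dots,j$. Hence
$0\le\operatorname{Cov}(r_i,r_j)\le\frac14\,4^{-|i-j|}$ for all $i,j$, and
\[
\operatorname{Var}N\le\sum_i\alpha_i\cdot\frac w4\sum_{j\in\mathbb{Z}}4^{-|j|}\le kw.
\qedhere
\]
\end{proof}

The low bits of $N$ are noise, so we keep all data in high positions. For an
integer $L\ge2$, an \emph{$L$-word} is an integer $0\le X<2^{2L}$, which is
stored as $2^{10L}X$. Addition, subtraction, comparisons and Boolean operations
commute with this scaling. The stored form of a ruler is a ruler with the same
period and span, so Lemma~\ref{L:blocks} applies to it as well. When working with
$L$-words we leave the scaling implicit.

\begin{lem}\label{L:divide}
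Let $H$ be a ruler of period $w\le L/2$ and span at least $2^{12L}$, and let $b$
be $4^w$ or $4^w-1$. Given an $L$-word $X$, the RAM can compute the $L$-word
$X\div b$ in $O(1)$ steps, with error probability at most $4^{-L}$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{L:sample} to $k=2^{10L}X<2^{12L}$. By Chebyshev's inequality,
with probability at least $1-4^{-L}$,
\[
|N-k/b|\le w+2^L\sqrt{kw}\le L+2^{7L}\sqrt L<2^{9L-1}.
\]
Since $b\le2^L$, it follows that
\[
2^{10L}\,\frac Xb<N+2^{9L-1}<2^{10L}\,\frac{X+1}b\le2^{10L}\bigl((X\div b)+1\bigr).
\]
Clearing the lowest $10L$ bits of $N+2^{9L-1}$ therefore leaves
$2^{10L}(X\div b)$.
\end{proof}

\subsection{From one ruler to the next}\label{SS:round}

Given a ruler of period $w$, put
\begin{equation}\label{E:params}
v=2w,\qquad B=2^v,\qquad D=B-1,\qquad W=vD.
\end{equation}
Lemma~\ref{L:divide} provides division by $B$ and by $D$. The expansion of $1/D$
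in base $B$ has period one, whereas that of $1/D^2$ has period $D$. This is the
source of the exponential growth.

\begin{lem}\label{L:round}
Suppose that $L\ge8W$, and let
\[
E=2^L\div D,\qquad C=\FULL\bigl(2(E\div D),E\bigr).
\]
Then $E$ is a ruler of period $v$ and $C$ is a ruler of period $W$. Both have
span at least $L/2$, and every mark of $C$ is a mark of $E$.
\end{lem}

\begin{proof}
Since $1/D=\sum_{i\ge1}B^{-i}$, the marks of $E$ are the positions $L-iv$ for
$1\le i\le\lfloor L/v\rfloor$. Also $E\div D=\lfloor2^L/D^2\rfloor$.

Let $i\ge1$ and $s=(i-1)\bmod D$. Then $B^{i-1}\bmod D^2=1+sD$, so the $i$th digit
of $1/D^2$ in base $B$ is
\[
\left\lfloor\frac{B(1+sD)}{D^2}\right\rfloor
=s+\left\lfloor\frac{(s+1)D+1}{D^2}\right\rfloor
=\begin{cases}s&\text{if }s\le D-2,\\ D&\text{if }s=D-1.\end{cases}
\]
This digit is all ones exactly when $D\mid i$. For $2\le i\le\lfloor L/v\rfloor$,
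it occupies the block $(L-iv,L-(i-1)v]$ of $E$ in the number $2(E\div D)$.

As $D\ge3$, Lemma~\ref{L:blocks}(a) shows that the marks of $C$ are the positions
$L-(i-1)v$ with $i\le\lfloor L/v\rfloor$ a positive multiple of $D$. There are
$\lfloor L/W\rfloor$ of them, spaced $W$ apart, so the span is at least
$L-2W\ge L/2$.
\end{proof}

\subsection{Searching for a tableau}\label{SS:tab}

Let $\mathcal{T}$ be a deterministic one-tape TM. Choose $\sigma=\sigma(n)>n$ so
that $\mathcal{T}$ stays within cells $1,\dots,\sigma$ and halts within $2^\sigma$
steps. A constant multiple of its space bound, plus $n+1$, will do.

A \emph{symbol} records the contents of a cell, together with the state if the
head is there. Encode symbols by elements of $\{0,1\}^c$, with the blank encoded
by zeroes. There is a fixed function $f$ giving the next symbol in a cell from the
current symbols in that cell and its two neighbours. We let it leave halting
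configurations unchanged, and extend it arbitrarily to strings that encode
nothing.

Suppose that $v\ge\sigma+3$. Write the successive configurations one after
another, each as the contents of cells $0,\dots,v-2$. This gives an infinite
sequence of symbols $a_0,a_1,\dots$, the \emph{tableau}. The first and last cell
of each configuration are blank and never visited, so
\begin{equation}\label{E:rec}
a_{i+v}=f(a_i,a_{i+1},a_{i+2})\qquad(i\ge0).
\end{equation}
Thus the tableau is determined by $a_0,\dots,a_{v-1}$, of which all but the first
$n+2$ are blank. Since $W\ge(2^\sigma+1)(v-1)$, its first $W$ symbols include a
halting configuration.

\begin{lem}\label{L:tableau}
Suppose that $v\ge\sigma+3$ and $L\ge2^{(2c+8)W}$, and let $E,C$ be as in
Lemma~\ref{L:round}. There is a procedure that takes $n^{O(1)}$ steps and makes
$c$ divisions of $L$-words by $B$, with the following property. If these
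divisions are exact, it never accepts an input that $\mathcal{T}$ rejects, and it
accepts an input that $\mathcal{T}$ accepts with probability at least $0.99$.
\end{lem}

\begin{proof}
Draw independent uniform words $X_1,\dots,X_c<2^L$. Their bits at a given position
form a candidate symbol. In a block $(t,t+W]$ of $C$, we regard the symbol at
position $t+1+i$ as a candidate for $a_i$.

For $1\le j\le c$, let $I_j$ be the integer whose $i$th bit, for $i<v$, is the
$j$th bit of $a_i$. It has at most $n+2$ bits. Compute $I_j\cdot2C$ by doubling and
adding, in $O(n)$ steps. This places a copy of $I_j$ at the bottom of each block
of $C$. By Lemma~\ref{L:blocks}(b), the number $R=\CARRY(C,0,E)$ has ones at
exactly the lowest $v$ positions of each such block.

Let $f_j$ be the $j$th output bit of $f$. It can be applied at all positions at
once by $O(1)$ Boolean operations, with negation taken relative to $U$. Write
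$X=(X_1,\dots,X_c)$, and let $Z$ be the bitwise OR of
\begin{enumerate}
\item the numbers $(X_j\oplus(I_j\cdot2C))\land R$, for $1\le j\le c$;
\item the numbers $\bigl(f_j(4X,2X,X)\oplus4(X_j\div B)\bigr)\clr(2C\lor4C)$, for
$1\le j\le c$;
\item the number marking the positions whose symbol contains the rejecting state.
\end{enumerate}
Accept if $\FULL(U\clr Z,C)\ne0$, that is, if $Z$ vanishes on some block of $C$.

Within a block, the first item checks $a_0,\dots,a_{v-1}$. At position $t+3+i$,
the second item checks \eqref{E:rec} for the index $i$, and it does so for all
$0\le i\le W-3$. So if $Z$ vanishes on a block, that block holds the first $W$
symbols of the tableau. By the third item none of them is rejecting, and hence
$\mathcal{T}$ accepts.

Conversely, suppose that $\mathcal{T}$ accepts. If two consecutive blocks hold the
first $2W$ symbols of the tableau, then $Z$ vanishes on the lower one. This has
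probability $2^{-2cW}$, independently for disjoint pairs of blocks. There are at
least $L/(4W)\ge5\cdot2^{2cW}$ disjoint pairs, so all of them fail with
probability at most $e^{-5}<0.01$.
\end{proof}

\subsection{Completing the proof}\label{SS:complete}

Algorithm~\ref{A:top} combines these steps. It has a fast mode, used here, and a
slow mode, used in Section~\ref{S:RP}. A ruler can only divide words whose length
is logarithmic in its span. The word lengths therefore start very large and shrink
from round to round, while the periods grow.

\begin{algorithm}[ht]
\caption{Simulating $\mathcal{T}$ in $J$ rounds}\label{A:top}
\begin{algorithmic}[1]
\State Compute $\omega_0=1$ and $\omega_j=8^{\omega_{j-1}}$ for $j=1,\dots,J$.
\State Compute $L_J=2^{(2c+8)\omega_J}$ and $L_{j-1}=2^{14L_j}$ for $j=J,\dots,1$.
\State $U\Leftarrow2^{L_0}-1$;\quad $H_0\Leftarrow U$.
\For{$j=1,\dots,J$}
\State Compute the $L_j$-words $E_j,C_j$ of Lemma~\ref{L:round}, dividing by means
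of $H_{j-1}$.
\State $H_j\Leftarrow C_j$ in fast mode;\quad $H_j\Leftarrow E_j$ in slow mode.
\EndFor
\State Run the procedure of Lemma~\ref{L:tableau} on $E_J,C_J$, dividing by means
of $H_{J-1}$.
\end{algorithmic}
\end{algorithm}

Suppose that the divisions made so far were correct, and let $w_j$ be the period
of $H_j$. Then $w_0=1$, and
\[
w_j=2w_{j-1}(4^{w_{j-1}}-1)\quad\text{in fast mode},\qquad
w_j=2w_{j-1}\quad\text{in slow mode}.
\]
Since $2w(4^w-1)\le8^w$, in either mode the periods of $E_j$ and $C_j$ are at most
$\omega_j$. Hence $L_j\ge2^{(2c+8)W}\ge8W$ in every round. The rulers $E_j$ and
$C_j$ have span at least $L_j/2$, and $H_0$ has span $L_0-1$. So
\begin{equation}\label{E:span}
\text{each ruler made before round $j$ has span at least }2^{13L_j}.
\end{equation}
Every $L_j$-word with $j\ge1$ has stored form at most $U$. The size hypotheses of
Lemmas~\ref{L:divide}, \ref{L:round} and~\ref{L:tableau} therefore hold, provided
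that $2w_{J-1}\ge\sigma+3$.

There are $2J+c\le L_J$ divisions, each using fresh random integers. The
probability that any of them fails is at most $L_J4^{-L_J}<0.01$. So the answer is
correct with probability at least $0.98$. Whether or not a division fails, the
algorithm takes $O(J)+n^{O(1)}$ steps.

\begin{proof}[Proof of Lemma~\ref{L:BPP}]
In fast mode $w_j\ge2^{w_{j-1}}$, so $w_j\ge\tow(j)$. For a language in PEL, a
polynomial $J$ thus ensures that $2w_{J-1}\ge\sigma+3$. This gives
$\cl{PEL}\subseteq\ram{BPP}$.

Conversely, after $i$ steps of any program, all values are at most $\tow(n+i)$. A
TM can enumerate all runs of a polynomial-time program, and add up the
probabilities of the accepting ones exactly, in time $\tow(n^{O(1)})$.
\end{proof}

\section{$\cl{EXPSPACE}\subseteq\ram{RP}$}\label{S:RP}

Algorithm~\ref{A:top} can accept wrongly only if a division fails. In slow mode,
the ruler $C_j$ is not needed for dividing. We use it instead to check the
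divisions of the next round.

\begin{proof}[Proof of Lemma~\ref{L:RP}]
In slow mode $w_j=2^j$. For a language in EXPSPACE, a polynomial $J$ ensures that
$2w_{J-1}\ge\sigma+3$. We add a deterministic check after each division, and reject
if a check fails. It suffices to show that, when all earlier divisions were
correct, the check passes if and only if the new quotient is correct.

Consider a division of $L_j$-words, and put $w=2^{j-1}$ and $\Delta=2^w-1$. Both
$w$ and $B=4^w$ can be computed in $O(j)$ steps. The ruler $C_{j-1}$ has period
$w\Delta$. This includes $j=1$ if we set $C_0=U$. Let $t_0=\low(C_{j-1})$.

Define a subroutine $\EXACT(a)$ as follows. Compute $wa$ by $j-1$ doublings. Fail
if $t_0+wa$ is not a mark of $C_{j-1}$. Otherwise return
\[
\pop\bigl(C_{j-1}\land\langle t_0,t_0+wa\rangle\bigr).
\]
If the subroutine returns, its value is exactly $a/\Delta$. By \eqref{E:span}, it
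does return whenever $\Delta\mid a$ and $a<2^{12L_j}$.

Now $B-1=\Delta(\Delta+2)$. So, for $Z<2^{12L_j}$, the equation $Z=BY$ holds if and
only if the following tests all succeed:
\[
Z\ge Y,\qquad a=\EXACT(Z-Y)\text{ is defined},\qquad a\ge2Y,\qquad
\EXACT(a-2Y)=Y.
\]
The equation is homogeneous, so we can test it for $L_j$-words by applying these
tests to their stored forms.

Finally, let $Q$ be a claimed quotient of $X\le2^{L_j}$. By the construction in
Lemma~\ref{L:divide}, its stored form is a multiple of $2^{10L_j}$, so $Q$ is an
integer. We reject at once if $Q>X$. Otherwise we use the equivalences
\begin{align*}
Q=X\div B&\iff X\clr D=BQ,\\
Q=X\div D&\iff (X+Q)\clr D=BQ\ \text{ and }\ (X+Q)\land D\ne D.
\end{align*}
The second holds because $0\le X-QD<D$ is the same as $BQ\le X+Q<BQ+D$.

Each check takes $O(J)$ steps. By induction, all quotients on a run that passes
every check are correct, so a non-member is never accepted. A member is still
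accepted with probability at least $0.98$.
\end{proof}

\section{$\ram{NP}\subseteq\cl{EXPSPACE}$}\label{S:NP}

An accepting run may contain numbers of tower length, so a TM cannot write it
down. We describe such runs as paths in a graph, subject to one equation for each
population count, and then remove these equations one at a time.

\subsection{Balance systems}

Write $\|\cdot\|$ for the maximum norm. Paths may repeat vertices and edges.

\begin{defi}[Balance system]
A \emph{balance system} of \emph{dimension} $d$ and \emph{size} $s\ge d+1$ is a
directed multigraph on a subset of $\{0,1\}^s$, with sets of initial and final
vertices. Each edge $e$ is specified by its endpoints and two weights
$\kappa(e),\lambda(e)\in\mathbb{Z}^d$ of norm at most $2^s$. A \emph{solution} is a
path $e_0,\dots,e_{N-1}$ from an initial to a final vertex such that
\begin{equation}\label{E:balance}
\sum_{i<N}\kappa(e_i)=\sum_{i<N}2^i\lambda(e_i).
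\end{equation}
We call the two sides the \emph{count} and the \emph{value} of the path.
\end{defi}

A system is given by procedures that recognise its edges and its initial and
final vertices.

\begin{lem}\label{L:encode}
For a language in $\ram{NP}$, one can nondeterministically construct, in
polynomial time, a balance system of polynomial size and dimension, given by
polynomial-space procedures. The input is a member if and only if some system so
constructed has a solution.
\end{lem}

\begin{proof}
Guess the sequence of instructions of an accepting run and the outcome of every
comparison, including those implicit in $\monus$ and $\RAND$. For each memory read,
guess which earlier write, if any, supplied its value. Introduce a variable for
each value computed. The guesses are realised by a run exactly when polynomially
many constraints on these variables have a solution in $\mathbb{N}$. They include
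equalities and inequalities between addresses, and $z<y$ for an instruction
$z\Leftarrow\RAND(y)$ with $y>0$.

With additional variables, all constraints can be given one of the forms
\[
x=1,\qquad z=x+y,\qquad z=x\circ y\ \ (\circ\in\{\land,\lor,\oplus\}),\qquad
z=\pop(x).
\]
The input is built from $1$ by $O(n)$ additions, and $x<y$ becomes $y=x+u+1$. An
inequality $x\ne y$ is resolved by a guess. The constraint $z=2^x$ becomes
\[
z=u+1,\qquad z\land u=0,\qquad x=\pop(u).
\]

Write the variables in binary, padded to a common length, and read them column by
column from the least significant bit. A finite automaton checks the constraints
of the first three forms. Its state holds one carry for each addition, and a flag
for the first column. Let the other constraints be $z_j=\pop(x_j)$ for
$1\le j\le d$. To a transition reading a given column, assign as $\kappa$ the bits
of $x_1,\dots,x_d$ in that column, and as $\lambda$ the bits of $z_1,\dots,z_d$.
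Then \eqref{E:balance} states exactly these $d$ constraints.
\end{proof}

The \emph{remainders} of a path are the vectors
$y_i=\sum_{j\ge i}2^{j-i}\lambda(e_j)$. They are determined by $y_N=0$ and
$y_i=\lambda(e_i)+2y_{i+1}$, and $y_0$ is the value of the path. If all weights
$\lambda(e)$ have norm at most $K$, then
\begin{equation}\label{E:rem}
\|y_i\|\le2^{-i}\|y_0\|+K,
\end{equation}
because $y_0=\sum_{j<i}2^j\lambda(e_j)+2^iy_i$.

In particular, a solution of length at most $2^{s'}$ can be found
nondeterministically in space polynomial in $s+s'$. Guess its count, and follow
the path while keeping the partial count and the current remainder.

\subsection{Removing one dimension}

We use the following theorem of Eisenbrand and Shmonin \cite{ES}. Let $X$ be a
finite set of vectors in $\mathbb{Z}^d$ of norm at most $M$, where $M\ge1$. Then
every nonnegative integer combination of $X$ is also a nonnegative integer
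combination of at most $2d\log(4dM)$ members of $X$.

\begin{lem}\label{L:reduce}
Let $G$ be a balance system of dimension $d\ge1$ and size $s$. There are a number
$s'=O(ds)$ and a set of \emph{valid} strings $\gamma$ of length $s^{O(1)}$, each
defining a system $G_\gamma$ of dimension $d-1$ and size $s'$, such that the
following are equivalent:
\begin{enumerate}
\item[(i)] $G$ has a solution;
\item[(ii)] $G$ has a solution of length at most $2^{s'}$, or some $G_\gamma$ has
a solution.
\end{enumerate}
Validity of $\gamma$, and the procedures for $G_\gamma$, can be computed in space
$s^{O(1)}$ with calls to the procedures for $G$. All implied constants are
absolute.
\end{lem}

\begin{proof}
The idea is that a long solution has a value that is tiny compared with $2^N$.
Almost all of the path therefore has small remainders and can be summarised by a
few cycles. One of these cycles is used so often that it can absorb one coordinate
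of the count.

Put $K=2^s$. For $Y\ge1$, let $G[Y]$ be the graph whose vertices are the pairs
$(q,y)$, with $q$ a vertex of $G$ and $y\in\mathbb{Z}^d$, $\|y\|\le Y$. For each
edge $e$ of $G$ from $q$ to $q'$, it has an edge of weight $\kappa(e)$ from $(q,y)$
to $(q',y')$ whenever $y=\lambda(e)+2y'$. Its final vertices are the pairs $(q,0)$
with $q$ final. A path in $G[Y]$ from $(q,y)$ to a final vertex projects to a path
in $G$ of value $y$, with the same count.

The graph $G[K+1]$ has at most $A=2^s(2K+3)^d$ vertices. Put
$m_0=2(d+1)\log(4(d+1)KA)$. Fix $Y=2^{c_1ds}$ for a large absolute constant $c_1$.
The constant in $s'$ will be larger still.

\medskip\noindent\emph{Step 1: summaries.}
A \emph{summary} is a tuple $(q,y,b,p_1,\dots,p_m)$, with $1\le m\le m_0$ and
$p_1\ne0$, that has the following property. In $G[Y]$ there is a path from $(q,y)$
to a final vertex, of length at most $Y$ and count $b$, and for each $j$ it visits
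a vertex lying on a closed path of length at most $Y$ and count $p_j$. The vectors
$b$ and $p_j$ have norm at most $KY$. The property can be verified by guessing
these paths edge by edge, and hence decided in space $s^{O(1)}$ by Savitch's
theorem \cite{Savitch}.

Given a summary, suppose that $e_0,\dots,e_{\ell-1}$ is a path in $G$ from an
initial vertex to $q$, and that $\mu_1,\dots,\mu_m\in\mathbb{N}$ satisfy
\begin{equation}\label{E:star}
\sum_{i<\ell}\kappa(e_i)+b+\sum_j\mu_jp_j=\sum_{i<\ell}2^i\lambda(e_i)+2^\ell y.
\end{equation}
Then $G$ has a solution. To obtain it, continue along the path of the summary,
traversing the $j$th closed path $\mu_j$ times.

\medskip\noindent\emph{Step 2: a long solution has a summary.}
Suppose that a shortest solution of $G$ has length $N>2^{s'}$. We show that
\eqref{E:star} holds for some summary, path and multiplicities with
\begin{equation}\label{E:mu}
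2K\cdot2^\ell\le\mu_1<4K\cdot2^\ell,\qquad \mu_j\le\mu_1\ \text{ for all } j.
\end{equation}

The value of the solution equals its count, so it has norm at most $KN$. Let
$h=\lceil\log(KN)\rceil$. By \eqref{E:rem}, the part of the solution from $e_h$ on,
together with its remainders, is a path in $G[K+1]$. Cut this path at its first
visit to each vertex, and delete simple cycles from each piece until the piece has
no repeated vertex. What remains is a path of length at most $A^2$, the
\emph{skeleton}, which visits all the vertices that were visited before.

To each deleted cycle associate the vector (count, length) in $\mathbb{Z}^{d+1}$,
of norm at most $KA$. By the theorem of Eisenbrand and Shmonin, the sum of these
vectors equals $\sum_{j=1}^m\mu_j(p_j,n_j)$ for some $m\le m_0$ of them and some
$\mu_j\in\mathbb{N}$. Order them so that $\mu_1$ is largest. Since $N>2^{s'}$,
\[
\sum_j\mu_jn_j\ge N-h-A^2\ge N/2,\qquad\text{so}\qquad
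N\ge\mu_1\ge\frac N{2m_0A}\ge2K.
\]
Inserting these cycles into the skeleton, with multiplicities $\mu_j$, gives
another solution of length $N$. If $p_1$ were zero, omitting the first cycle would
give a shorter solution. Hence $p_1\ne0$.

Choose $\ell\ge0$ to satisfy \eqref{E:mu}. Then $\ell\le h$ and
$2^\ell>N/(8Km_0A)$. It follows that $h-\ell=O(ds)$. By \eqref{E:rem}, it also
follows that all remainders from position $\ell$ on have norm at most
$8K^2m_0A+K\le Y$.

Let $q$ and $y$ be the vertex and remainder at position $\ell$. The edges
$e_\ell,\dots,e_{h-1}$, followed by the skeleton, form a path in $G[Y]$ of length at
most $Y$. Let $b$ be its count. Then $(q,y,b,p_1,\dots,p_m)$ is a summary, and
\eqref{E:star} is the balance equation of the solution.

\medskip\noindent\emph{Step 3: absorbing a coordinate.}
Fix a summary and a coordinate in which $p_1$ is nonzero. For notation, take it to
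be the first, and let $a=p_1^{(1)}$. For each edge $e$ of $G$ and each integer
$0\le\rho<|a|$, there is a unique integer $\tau$ with
\[
0\le\rho'=\rho+\kappa(e)^{(1)}+\tau a<|a|.
\]
It satisfies $|\tau|\le(|a|-1+K)/|a|\le K$.

Fix also an integer $0\le\rho^*<|a|$, and define a system $G'$ of dimension $d$.
Its vertices are the pairs $(u,\rho)$, with $u$ a vertex of $G$, and one further
vertex $\star$, which is the only final one. The initial vertices are the pairs
$(u,0)$ with $u$ initial. There are two kinds of edges.
\begin{itemize}
\item For each edge $e$ of $G$ from $u$ to $u'$, each $\rho$, and each
$\beta\in\{0,1\}^m$, there is an edge from $(u,\rho)$ to $(u',\rho')$ with weights
\[
\kappa(e)+\tau p_1,\qquad \lambda(e)-\sum_j\beta_jp_j.
\]
\item For each $\eta\in\{0,\dots,5K\}^m$ with $\eta_1\ge K$, there is an edge from
$(q,\rho^*)$ to $\star$ with weights
\[
b,\qquad y-\sum_j\eta_jp_j.
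\]
\end{itemize}

Consider a path in $G'$ from an initial vertex to $\star$, with $\ell+1$ edges. It
lies over a path $e_0,\dots,e_{\ell-1}$ of $G$. Let $\tau_i$ and $\beta_{i,j}$
belong to its $i$th edge, and put
\[
\theta=\sum_{i<\ell}\tau_i,\qquad \nu_j=\sum_{i<\ell}2^i\beta_{i,j}+2^\ell\eta_j.
\]
Its balance equation is exactly \eqref{E:star}, with $\mu_1=\nu_1+\theta$ and
$\mu_j=\nu_j$ for $j\ge2$. We have $|\theta|\le K\ell\le K2^\ell\le\nu_1$, so all
the $\mu_j$ are nonnegative. By Step~1, a solution of $G'$ yields a solution of
$G$.

Conversely, take a path and multiplicities as in Step~2. The path determines the
residues $\rho$, and hence $\theta$. Let $\rho^*$ be the last residue. By
\eqref{E:mu}, the number $\nu_1=\mu_1-\theta$ lies between $K2^\ell$ and $5K2^\ell$,
and the numbers $\nu_j=\mu_j$ for $j\ge2$ are below $4K2^\ell$. So all of them have
the required form, and $G'$ has a solution.

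\medskip\noindent\emph{Step 4: deleting that coordinate.}
On every path of $G'$ from an initial vertex to $\star$, the first coordinate of the
count is the same number, $z=\rho^*+b^{(1)}$. The first coordinate of the balance
equation therefore says only that the first coordinate of the value is $z$.

The weights of $G'$ have norm at most some $K'=2^{O(ds)}$. By \eqref{E:rem}, the
first coordinates of the remainders of a solution are at most $|z|+K'$ in absolute
value. Add this coordinate of the remainder to the vertex. Require it to be $z$ at
initial vertices and $0$ at the final vertex, and to obey the remainder recurrence
along edges. Then delete the first coordinate of all weights.

The result is $G_\gamma$, where $\gamma$ consists of the summary, the chosen
coordinate and $\rho^*$. It has dimension $d-1$ and size $O(ds)$, and it has a
solution exactly when $G'$ does. Its edges can be recognised in space $s^{O(1)}$,
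by enumerating $e$, $\beta$ and $\eta$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Lemma~\ref{L:NP}]
Construct a system as in Lemma~\ref{L:encode}, of dimension $d$ and size $s$. Apply
Lemma~\ref{L:reduce} repeatedly. At each stage, either find a short solution or
guess a valid $\gamma$ and pass to $G_\gamma$. After at most $d$ stages the dimension
is zero, and what remains is a reachability problem.

All sizes are at most $s\cdot O(d)^d=2^{n^{O(1)}}$. The procedures of the successive
systems call one another to depth at most $d$, each using space polynomial in this
bound. The whole computation takes nondeterministic space $2^{n^{O(1)}}$, and
Savitch's theorem completes the proof.
\end{proof}

\section{Additional results}\label{S:more}

The gap between $\ram{RP}$ and $\ram{BPP}$ arises from the cost of checking
quotients. It closes if the machine is allowed to test a product, even though it
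still cannot compute one. The deterministic class is unaffected.

\begin{cor}\label{C:test}
Add to the RAM a conditional jump on $xy=z$, taking one step. For this machine,
\[
\ram{P}=\cl{P},\qquad \ram{ZPP}=\ram{RP}=\ram{BPP}=\cl{PEL}.
\]
\end{cor}

\begin{proof}
A test creates no new values. So the values computed up to any moment of a
deterministic run come from a program of polynomial length without product tests,
and Section~\ref{S:P} applies to that program.

To decide a test, write $x=\sum\pm2^i$ and $y=\sum\pm2^{i'}$, the sums being over
the polynomially many changes of $x$ and $y$. Then $xy=\sum\pm2^{i+i'}$. Each change
is an anchor plus a small number, so this sum is computed by polynomially many
further instructions $+$, $\monus$ and $2^x$. Simulate the extended program, compare
its result with $z$, and discard the extension. This proves $\ram{P}=\cl{P}$.

For the randomised classes, run Algorithm~\ref{A:top} in fast mode. The period $w$
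of a ruler $H$ is $\low(H\land(H\monus1))-\low(H)$, so the machine can compute
$B=2^{2w}$. It can then test the equations $Z=BY$ of Section~\ref{S:RP} directly.
Hence $\cl{PEL}\subseteq\ram{RP}$. The upper bound of Section~\ref{SS:complete} is
unchanged, and PEL is closed under complement.
\end{proof}

The proofs also determine the complexity of a logical theory.

\begin{cor}\label{C:theory}
Deciding the truth of existential sentences over the structure
$(\mathbb{N};0,1,+,\land,\pop)$, where $\land$ is bitwise AND, is
$\cl{EXPSPACE}$-complete.
\end{cor}

\begin{proof}
After guessing which atoms hold, a sentence becomes a system of constraints as in
Lemma~\ref{L:encode}. Section~\ref{S:NP} then gives the upper bound.

For a fixed input, the program of Section~\ref{S:RP} unrolls in polynomial time
into a sequence of instructions and tests, with the numbers $I_j$ computed in
advance. The existence of an accepting run is expressed by an existential sentence
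of polynomial length. Here $2^x$ is defined as in Lemma~\ref{L:encode}, and the
other Boolean operations are defined by
\[
(x\lor y)+(x\land y)=x+y,\qquad (x\oplus y)+2(x\land y)=x+y.
\]
This gives the lower bound.
\end{proof}

\section{Conclusions}\label{S:concl}

We have determined the polynomial-time power of one RAM under deterministic,
zero-error, one-sided, nondeterministic and two-sided acceptance. The answers are
P, EXPSPACE and PEL. Thus randomness can provably help a machine that is
deterministically polynomially equivalent to a TM, and two-sided error can provably
exceed both one-sided error and nondeterminism.

These results do not bear on P vs.\ RP for TMs. As in \cite{Brand}, the algorithms
rely on drawing integers of tower length at unit cost. What the results add is that
long integers alone are not responsible for the gain: the deterministic machine
builds equally long ones and remains within P. The step from EXPSPACE to PEL is due
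to the law of large numbers, which supplies quotients that are almost certainly
correct but that the machine cannot in general verify.

\end{document}
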